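\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\tM}{\tilde M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Deformation limits of Vaisman manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smooth limit of locally conformal K\"ahler (LCK) manifolds need not be bimeromorphic to an LCK manifold, or even to a singular LCK space. Examples exist in every complex dimension $n\geq3$, with all other fibres isomorphic to one homogeneous Vaisman manifold. We then prove a substitute for the theorem that limits of projective manifolds are Moishezon: limits of quasi-regular Vaisman manifolds with $b_1=1$ and big transverse anticanonical bundle are, up to a finite cover, elliptic Seifert bundles over Moishezon orbifolds. Finally we list all limits of the Vaisman threefold $S^1\times S^2\times S^3$ defined by the quadric cone, and decide which of them have an LCK model.
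\end{abstract}

\section{Introduction}

In 1960 Kodaira and Spencer proved that small deformations of a compact K\"ahler manifold are K\"ahler \cite{KS}. Two years later Hironaka showed that a limit of such manifolds need not be \cite{Hi}. In his example the K\"ahler property survives up to a bimeromorphic transformation. For limits of projective manifolds this is always so, by the work of Popovici, Barlet, Rao and Tsai \cite{Po,Ba,RT}. The corresponding conjecture for K\"ahler manifolds says that every smooth limit belongs to the Fujiki class $\mathcal C$; see \cite{DP} and, for recent work, \cite{LS}.

A Hermitian manifold is \emph{locally conformal K\"ahler} (LCK) if its fundamental form satisfies $d\omega=\theta\wedge\omega$ with $\theta$ closed. It is a \emph{Vaisman manifold} if $\theta$ is non-zero and parallel. Vaisman manifolds are quotients of K\"ahler cones, and their role in LCK geometry resembles that of projective manifolds in K\"ahler geometry. Belgun found that the LCK condition is not open \cite{Be}, but Ornea and Verbitsky proved that small deformations of Vaisman manifolds remain LCK \cite{OV1}.

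Less is known about limits. In dimension two, limits of Vaisman surfaces are LCK, by Kodaira's classification and \cite{Be}. In higher dimension one cannot expect this. By a criterion of Istrati \cite[Proposition 6.1]{Is}, see also \cite{Vu}, a non-K\"ahler principal elliptic bundle is LCK only if its Chern class is definite, and definiteness can be lost in a limit. The question that remains is the bimeromorphic one: \emph{is every smooth limit of LCK manifolds, or at least of Vaisman manifolds, bimeromorphic to an LCK manifold?} Blow-ups of LCK manifolds are often not LCK \cite{OVV1}, so one should also allow the singular models of \cite{IP,PS}. We know of no earlier answer to either version. We show that both answers are negative, in every dimension $n\geq3$ (Theorem~\ref{main}).

Section~\ref{prelim} fixes the terminology. In section~\ref{obstruction} we prove a bimeromorphic obstruction: if the elliptic bundle defined by a line bundle $L$, over a base with $b_1=0$ and with $c_1(L)\ne0$, has an LCK model, then $L$ or $L^{-1}$ is non-negative on all curves. The proof adapts the averaging argument of \cite{OV2} to currents. Its new ingredient is a uniform lower bound for the resulting potential.

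Section~\ref{limits} describes what does survive. Suppose that $b_1=1$ and that uncountably many fibres of a family are quasi-regular Vaisman manifolds whose base has big anticanonical bundle. Then, up to a finite cover, every fibre is an elliptic Seifert bundle over a Moishezon orbifold. It also carries a weak LCK structure in the sense of Angella, Parton and Vuletescu \cite{APV} (Theorem~\ref{limit}). The main point is that neither the elliptic curve nor its action can degenerate.

The examples are in section~\ref{examples}. Their general fibre is a reduction of a Hopf manifold by a weighted circle action. They also show that a weak LCK manifold need not have an LCK model. They complement the theorem of Ornea, Verbitsky and Vuletescu \cite{OVV2} that non-K\"ahler LCK manifolds of algebraic codimension one are, up to alterations, modifications of principal elliptic bundles.

\section{Locally conformal K\"ahler spaces and Seifert manifolds}\label{prelim}

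Complex spaces are reduced and irreducible, of dimension $n\geq2$, and $dd^c=\frac i\pi\partial\bar\partial$. A \emph{family} is a proper holomorphic submersion $\pi\colon\cM\to\Delta$ onto the disc, with connected fibres $M_t$. We refer to \cite{De} for plurisubharmonic (psh) functions and currents, and to \cite{GR} for Grauert's coherence and semicontinuity theorems.

\begin{definition}[\cite{IP,PS}]
An \emph{LCK space} is a complex space $N$ with an open cover $\{U_i\}$, smooth strictly psh functions $\varphi_i$ and smooth functions $f_i$ on $U_i$, such that the forms $e^{f_i}dd^c\varphi_i$ agree on the overlaps.
\end{definition}

\begin{definition}[\cite{APV}]
A \emph{weak LCK structure} on a complex manifold is a real $(1,1)$-form $\omega$, positive definite outside a proper analytic subset, such that $d\omega=\theta\wedge\omega$ for a closed $1$-form $\theta$.
\end{definition}

\begin{remark}\label{lelong}
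Let $N$ be a compact LCK space and $p\colon W\to N$ a modification with $W$ smooth. The forms $e^{f_i}dd^c\varphi_i$ pull back to a weak LCK structure $\omega$ on $W$. Moreover there is $c>0$ such that
\[
\int_C\omega\geq c
\]
for every compact curve $C\subset W$ that is not contracted by $p$. To see this, cover $N$ by finitely many open sets, each relatively compact in an open set which embeds as a closed analytic subset of a ball, with $\varphi_i$ extending to a strictly psh function. Then apply Lelong's lower bound for the area of a curve through a point of a ball to $p(C)$.
\end{remark}

Let $M$ be a compact complex manifold with $b_1(M)=1$. It has a unique connected infinite cyclic cover $\tM$. We choose a generator $\gamma$ of the deck group. For $\mu\in\C^*$, let $F_\mu$ be the flat line bundle whose sections are the holomorphic functions $f$ on $\tM$ with $f\circ\gamma=\mu f$.

\begin{remark}\label{basic}
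We shall use three consequences of $b_1(M)=1$.
\begin{enumerate}
\item If $|\mu|=1$ then $h^0(F_\mu)\leq1$, by the maximum principle.
\item There is no pluriharmonic function $u$ on $\tM$ with $u\circ\gamma=u-1$. Otherwise $\partial u$ would be a non-zero closed holomorphic form on $M$. Its real and imaginary parts would be independent in $H^1(M,\R)$, because pluriharmonic functions on $M$ are constant.
\item The pull-back to $\tM$ of a weak LCK form is conformal to a closed form $T$ with $\gamma^*T=\chi T$, for a constant $\chi>0$.
\end{enumerate}
\end{remark}

\begin{definition}
Let $P$ be a connected complex manifold with a proper holomorphic action of $\C^*$ whose quotient orbifold $Z$ is compact. Let $L$ be the orbifold line bundle on $Z$ such that the sections of $L^j$ are the functions on $P$ with $f(\tau x)=\tau^jf(x)$. For $0<|q|<1$ we call
\[
M(Z,L,q)=P/\langle q\rangle
\]
a \emph{Seifert manifold}. It is \emph{regular} if the action is free. In that case $Z$ is a manifold and $P$ is the complement of the zero section in $L^{-1}$.
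\end{definition}

If $L$ is ample, $M(Z,L,q)$ is a quasi-regular Vaisman manifold. Every compact quasi-regular Vaisman manifold has a finite cover of this form \cite{OV3}. The canonical bundle of $M(Z,L,q)$ is the pull-back of the orbifold canonical bundle $K_Z$. When $b_1=1$ we have $P=\tM$. Taking $\gamma=q$, the bundle $F_{q^j}$ is the pull-back of $L^j$, and Fourier expansion along the circle gives
\[
H^0(M,F_{q^j})=H^0(Z,L^j).
\]

\section{The obstruction theorem}\label{obstruction}

\begin{theorem}\label{nef}
Let $M=M(Z,L,q)$ be regular, with $b_1(Z)=0$ and $c_1(L)\neq0$ in $H^2(Z,\Q)$. If $M$ is bimeromorphic to a compact LCK space, then one of the bundles $L$, $L^{-1}$ has non-negative degree on every compact curve in $Z$.
\end{theorem}

\begin{proof}
The manifold $M$ is diffeomorphic to the product of a circle with the circle bundle of $L$. Hence $b_1(M)=1$, and the elliptic fibres $E_z$, $z\in Z$, vanish in $H_2(M,\Q)$.

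Let $N$ be the LCK space. Choose a compact manifold $W$ with modifications $W\to M$ and $p\colon W\to N$, and let $\omega$ and $c$ be as in Remark~\ref{lelong}. The centre of $W\to M$ has dimension at most $n-2$, so it does not dominate $Z$. Thus, for almost every $z$, the map $W\to M$ is an isomorphism near $E_z$ and $p$ does not contract $E_z$. For such $z$,
\begin{equation}\label{area}
\int_{E_z}\omega\geq c.
\end{equation}

We have $b_1(W)=1$, and $\tilde W\to P$ is a modification. Push the closed form of Remark~\ref{basic}(3) forward to $P$. This gives a closed positive $(1,1)$-current $T$ on $P$ with $q^*T=|q|^aT$ for some $a\in\R$.

If $a=0$, then $T$ descends to $M$. It has positive integral on the homologically trivial curve $E_z$, near which it is smooth, and this is impossible. Reversing the action of $\C^*$ replaces $L$ by $L^{-1}$ and $a$ by $-a$. We may therefore assume $a>0$, and we show that $L$ is then non-negative on curves.

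We first construct a potential. Put $G(\tau)=\max(0,-\log|\tau|)$ on $\C^*$, so that $dd^cG$ is the invariant probability measure on the unit circle. Let $\alpha\colon\C^*\times P\to P$ be the action. It is a submersion, so $\alpha^*T$ is defined. Integrate over the factor $\C^*$:
\[
\Phi=(\mathrm{pr}_P)_*\bigl(G\cdot\alpha^*T\bigr).
\]
Since $(q^k)^*T=|q|^{ka}T$, the annulus $|q|^{k+1}\leq|\tau|\leq|q|^k$ contributes $O(k|q|^{ka})$. So $\Phi$ is a well-defined distribution on $P$. By the same estimate, the error terms caused by cutting off near $\tau=0$ tend to zero when we differentiate. As $\alpha^*T$ is closed, we get
\[
dd^c\Phi=(\mathrm{pr}_P)_*\bigl(dd^cG\wedge\alpha^*T\bigr)=\int_0^{1}(e^{2\pi is})^*T\,ds\geq0.
\]
Hence $\Phi$ is represented by a psh function, and $\Phi(qx)=|q|^a\Phi(x)$.

Next we show that $\Phi>0$ everywhere. Let $U$ be a relatively compact open subset of $P$. Let $x\in U$ lie over a point $z$ for which \eqref{area} holds. Then $\Phi(x)$ is the integral of $G\cdot T$ over the punctured disc $\{\tau x:0<|\tau|<1\}$. Consider the annulus $|q|^2\leq|\tau|\leq|q|$ in this disc. It covers $E_z$, it satisfies $G\geq-\log|q|$, and it lifts to a compact subset of $\tilde W$ that depends only on $U$. On that compact set the conformal factor between $T$ and $\omega$ is bounded below. So \eqref{area} gives $\Phi\geq c_U>0$ almost everywhere on $U$. A psh function is the limit of its means over small balls, so the inequality holds at every point of $U$.

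Finally, suppose that $L$ has negative degree on the normalization $C$ of a compact curve in $Z$. Give $L^{-1}|_C$ a metric of positive curvature, and pull $\Phi$ back to the complement of its zero section. The function $\Phi(x)/\|x\|^a$ is positive, upper semicontinuous and invariant under $q$. It therefore attains its maximum at some point $x_0$. By positivity of the curvature, there is a local holomorphic section $\sigma$ of $L^{-1}|_C$ through $x_0$ whose norm has a strict local maximum at that point. Then the subharmonic function $\Phi\circ\sigma$ has a strict local maximum, a contradiction.
\end{proof}

\begin{remark}
The lower bound for $\Phi$ is the step that distinguishes an LCK model from a weak LCK structure. For the weak structures constructed in the next section, the potential vanishes over the curves on which $L$ is negative.
\end{remark}

\section{Limits of quasi-regular Vaisman manifolds}\label{limits}

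\subsection{Two lemmas on flat line bundles}

The first lemma will prevent the modulus of the elliptic curve from degenerating.

\begin{lemma}\label{collapse}
Let $\cM\to\Delta$ be a family whose fibres have $b_1=1$, and fix $m\in\Z$. Let $t_\nu\to t_0\in\Delta$. Suppose that $F_{\mu_\nu}$ and $K^{-m}\otimes F_{\mu_\nu}^{-1}$ both have non-zero sections on $M_{t_\nu}$. Then $\mu_\nu$ does not tend to $0$.
\end{lemma}

\begin{proof}
Suppose that $a_\nu=-\log|\mu_\nu|\to+\infty$, and call the two sections $f_\nu$ and $s_\nu$. Fix a smooth metric on the relative canonical bundle. On $\tM_{t_\nu}$ put
\[
u_\nu=a_\nu^{-1}\log|f_\nu|,\qquad v_\nu=a_\nu^{-1}\log\|s_\nu\|.
\]
Then $u_\nu\circ\gamma=u_\nu-1$ and $v_\nu\circ\gamma=v_\nu+1$. The function $u_\nu$ is psh, and $dd^cv_\nu$ is bounded below by $-O(a_\nu^{-1})$ times a fixed Hermitian form.

Choose a smooth function $h$ on $\tilde\cM$ with $h\circ\gamma=h-1$. The functions $u_\nu-h$ and $v_\nu+h$ descend to $M_{t_\nu}$, and their complex Hessians have a uniform lower bound. Add constants so that their suprema are zero, and apply the compactness theorem for psh functions in local coordinates of the family. Along a subsequence, $u_\nu$ and $v_\nu$ converge in $L^1_{\rm loc}$ to psh functions $u$ and $v$ on $\tM_{t_0}$, with the same behaviour under $\gamma$.

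The sum $u+v$ is psh on the compact manifold $M_{t_0}$, so it is constant. Thus $u$ is pluriharmonic, contrary to Remark~\ref{basic}(2).
\end{proof}

The second lemma will prevent the action from degenerating. Its first half is the classical argument of Siegel \cite{Si}.

\begin{lemma}\label{rank}
Let $M$ be a compact complex $n$-fold with $b_1(M)=1$, and let $|\mu|\neq1$. Let $R=\bigoplus R^l$ be a graded subalgebra of $\bigoplus_{l\geq0}H^0(M,F_{\mu^l})$ with $\dim R^l\geq\binom{l+n-1}{n-1}$ for all $l$. Then the differentials of the elements of $R$ span the cotangent space of $\tM$ at a general point.
\end{lemma}

\begin{proof}
Fix a non-zero $f\in R^1$. The quotients $g/f^l$, with $g\in R^l$, are meromorphic functions on $M$. Choose among them $g_1,\dots,g_r$ with generically independent differentials and with $r$ maximal.

Let $D\subset\tM$ be a compact set that maps onto $M$. Choose finitely many relatively compact coordinate balls in $\tM$ such that the concentric balls of half the radius cover $D$. We may assume that at their centres $x_i$ we have $f\ne0$ and $(g_1,\dots,g_r)$ is a submersion. Near $x_i$, each $g/f^l$ is a function of $g_1,\dots,g_r$. So vanishing to order $e$ at all the $x_i$ imposes $O(e^r)$ linear conditions on $g\in R^l$.

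For such a $g$, the Schwarz lemma and the relation $g\circ\gamma=\mu^lg$ give
\[
\sup_D|g|\leq2^{-e}A^l\sup_D|g|,
\]
where the constant $A$ is independent of $l$. Hence $g=0$ once $e>l\log_2A$. It follows that $\dim R^l=O(l^r)$, and so $r\geq n-1$.

Suppose that the conclusion fails. Then $r=n-1$ and $df\wedge dg_1\wedge\dots\wedge dg_{n-1}=0$. By Stein factorization and resolution, there are a smooth modification $M'$ of $M$ and a holomorphic map $M'\to V$, with connected fibres, onto a projective $(n-1)$-fold through which the $g_i$ factor. Over a general fibre $Y$ the function $f$ is locally constant and non-zero. Since $|\mu|\ne1$, the class $\vartheta\in H^1(M',\Q)$ of the cyclic cover vanishes on $Y$.

Over the complement $V^\circ$ of the discriminant, $\vartheta$ is therefore the pull-back of a class in $H^1(V^\circ,\Q)$. Consider a small loop around a divisor in $V\setminus V^\circ$. Some multiple of it lifts to a small loop around a divisor in $M'$, on which $\vartheta$ vanishes. So the class extends to $V$, and $b_1(V)>0$. But $b_1(V)$ is even, and $H^1(V,\Q)$ injects into $H^1(M',\Q)=\Q$. This is a contradiction.
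\end{proof}

\subsection{The limit theorem}

\begin{theorem}\label{limit}
Let $\cM\to\Delta$ be a family whose fibres have $b_1=1$. Suppose that, for uncountably many $t$, we have $M_t\simeq M(Z_t,L_t,q_t)$ with $L_t$ ample and $K_{Z_t}^{-1}$ big. Then every fibre is a Seifert manifold $M(Z,L,q)$ with $L$ big, so that $Z$ is Moishezon. Moreover every fibre carries a weak LCK structure.

If the given $M_t$ are regular, then all fibres are regular, and each pair $(Z,L)$ is a deformation of one of the pairs $(Z_t,L_t)$.
\end{theorem}

\begin{proof}
For each of the given $t$, choose $j$ such that $L_t^j$ is a very ample line bundle on the variety underlying $Z_t$. By bigness, choose $m$ such that $K_{Z_t}^{-m}\otimes L_t^{-j}$ has a non-zero section. There is an uncountable set $S\subset\Delta$ on which $j$ and $m$ are constant and on which, for a suitable choice of $\gamma$, the element $q_t$ acts as $\gamma$.

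We begin by continuing $q_t$ analytically. Let $\mathcal J\subset\Delta\times\C^*$ be the set of pairs $(t,\lambda)$ such that
\[
h^0(M_t,F_{\lambda^{jl}})\geq\binom{l+n-1}{n-1}\ \text{ for all }l\geq1,
\qquad h^0(M_t,K^{-m}\otimes F_{\lambda^{j}}^{-1})\geq1.
\]
By semicontinuity, $\mathcal J$ is a closed analytic subset. It contains $(t,q_t)$ for every $t\in S$, and by Remark~\ref{basic}(1) it misses $\{|\lambda|=1\}$. So it has an irreducible component $C$ which is a curve and contains uncountably many of the points $(t,q_t)$. We have $|\lambda|<1$ on $C$.

By Lemma~\ref{collapse}, $\lambda$ stays away from $0$ on the part of $C$ over any compact subset of $\Delta$. Hence $C\to\Delta$ is proper, and therefore surjective. Let $B$ be the normalization of $C$, and let $q\colon B\to\C^*$ be the second coordinate. Pull the family back to $B$, and keep the notation $\pi$. Let $S'\subset B$ be the uncountable set of points lying over the $(t,q_t)$, $t\in S$.

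Now we continue the action. Let $\cR^l=\pi_*F_{q^{jl}}$, and let $\Theta$ be the direct image of the relative tangent bundle. Since $B$ is a smooth curve, these sheaves are locally free. Their fibres at $b$ inject into the corresponding spaces of sections on $M_b$, and these injections are bijective outside a countable set. The fibres of the $\cR^l$ at $b$ form a graded algebra $R_b$, which satisfies the hypothesis of Lemma~\ref{rank} for \emph{every} $b\in B$.

Let $\cK\subset\Theta\oplus\cO_B$ be the intersection of the kernels of the morphisms
\[
\Theta\oplus\cO_B\longrightarrow\mathcal End(\cR^l),\qquad
(X,c)\longmapsto\bigl(f\mapsto Xf-c\,jl\,f\bigr),\qquad l\geq1.
\]
Each kernel is a subbundle. So $\cK$ is a subbundle, cut out by finitely many of these morphisms.

For $b\in S'$, let $\rho_b$ be the generator of the action of $\C^*$ on $\tM_b$. The pair $(\rho_b,1)$ satisfies all the equations on $M_b$. This happens for uncountably many $b$, so $\cK\ne0$. On the other hand, if $(X,0)$ lies in the fibre of $\cK$ at any point $b$, then $X$ annihilates $R_b$, and $X=0$ by Lemma~\ref{rank}. Hence the projection $\cK\to\cO_B$ is an isomorphism.

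The section of $\cK$ with $c=1$ is a holomorphic vector field $\rho$ on the total space, tangent to the fibres. By Lemma~\ref{rank} again, it restricts to $\rho_b$ for $b\in S'$. It is complete, because the fibres are compact. On the cyclic cover, the identities
\[
\exp(2\pi i\rho)=\mathrm{id},\qquad \exp\bigl((\log q(b))\rho\bigr)=\gamma
\]
hold over the uncountable set $S'$. By analytic continuation they hold over all of $B$.

Thus $\C^*$ acts on every $\tM_b$, and $q(b)$ acts as $\gamma$. The subgroup $\langle q(b)\rangle$ is cocompact in $\C^*$, and it acts properly discontinuously with compact quotient. So the action of $\C^*$ is proper with compact quotient, and $M_b=M(Z_b,L_b,q(b))$. The inequalities defining $\mathcal J$ show that $L_b$ is big.

By Lemma~\ref{rank} there are homogeneous $f_1,\dots,f_n\in R_b$ with generically independent differentials. After taking powers, we may assume that they have the same degree. The form $dd^c\sum|f_i|^2$ is positive definite outside a proper analytic subset, and $\gamma$ multiplies it by a positive constant. A conformal multiple of it therefore descends to a weak LCK structure on $M_b$.

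For the last assertion, consider the fixed locus of a non-trivial root of unity in the total space of the cyclic cover. By local linearization it is a submanifold that maps submersively to $B$. It is also proper over $B$ modulo $\gamma$. So it is empty or meets every fibre. If the action is free over $S'$, it is therefore free everywhere, and the pairs $(Z_b,L_b)$ form a smooth family over $B$.
\end{proof}

\begin{remark}
The theorem does not cover irregular Vaisman manifolds, and its proof uses the hypothesis on $K_{Z_t}$ to apply Lemma~\ref{collapse}. We do not know whether every smooth limit of Vaisman manifolds is weak LCK.
\end{remark}

\section{A class of examples: limits of reduced Hopf manifolds}\label{examples}

Fix $n\geq3$, $k\geq1$ and $0<|q|<1$. Take coordinates $x=(x_0,x_1)$, $y=(y_0,\dots,y_{n-2})$ and $z$. For $t\in\Delta$ let
\[
U_t=\bigl\{(x,y,z):\ x\neq0,\ \ (y,z)\neq0,\ \ x_0^ky_1-x_1^ky_0=tz\bigr\}.
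\]
The torus $(\C^*)^2$ acts freely and properly on $U_t$, with weights $(1,0)$ on the $x_i$, $(0,1)$ on the $y_i$, and $(k,1)$ on $z$. The equation is linear in $(y,z)$ and non-trivial for each $x\neq0$. So the quotients $Z_t$ form a family of $\PP^{n-2}$-bundles over $\PP^1$. For $n=3$ this is the classical degeneration of $\PP^1\times\PP^1$ to the Hirzebruch surface $\F_{2k}$.

Let $L_t$ be the line bundle on $Z_t$ whose sections are the functions of weight $(1,1)$. The manifolds
\[
M_t=M(Z_t,L_t,q)
\]
form a family of compact complex $n$-folds. Explicitly, $M_t$ is the quotient of $U_t$ by
\[
(x,y,z)\sim(sx,s^{-1}y,s^{k-1}z)\quad(s\in\C^*),\qquad (x,y,z)\sim(x,qy,qz).
\]

\begin{theorem}\label{main}
For $t\neq0$, the fibres $M_t$ are all isomorphic to one homogeneous Vaisman manifold. If $k\geq2$, the central fibre $M_0$ is not bimeromorphic to any compact LCK space.
\end{theorem}

\begin{proof}
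For $t\neq0$ the equation determines $z$, so $U_t=(\C^2\setminus0)\times(\C^{n-1}\setminus0)$. Hence $Z_t=\PP^1\times\PP^{n-2}$ and $L_t=\cO(1,1)$. The manifold $M_t$ is the reduction of the Hopf manifold $(\C^{n+1}\setminus0)/\langle\sqrt q\rangle$ by the circle with weights $(1,1,-1,\dots,-1)$, and such reductions are Vaisman \cite{GOP}. It is homogeneous under the action of $U(2)\times U(n-1)$ together with the dilations.

In $Z_0$ consider the curve $\sigma=\{y=0\}$, which is a section over $\PP^1$. The bundle of weight $(1,0)$ has degree $1$ on $\sigma$. The coordinate $z$ does not vanish on $\sigma$, so the bundle of weight $(k,1)$ has degree $0$ there. Therefore
\[
L_0\cdot\sigma=1-k<0.
\]
A line in a fibre of $Z_0\to\PP^1$ has degree $1$ with respect to $L_0$. So neither $L_0$ nor $L_0^{-1}$ is non-negative on all curves. Since $b_1(Z_0)=0$ and $c_1(L_0)\ne0$, Theorem~\ref{nef} applies.
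\end{proof}

The general base $Z_t$ is Fano, so Theorem~\ref{limit} gives the following.

\begin{corollary}
In every dimension $n\geq3$ there is a compact weak LCK manifold that is not bimeromorphic to any LCK space. \qed
\end{corollary}

In dimension three the examples exhaust all limits of their general fibre. For $k\geq0$ put
\[
N_k(q)=M\bigl(\F_{2k},K^{-1/2},q\bigr).
\]
Then $N_0(q)$ is the quotient of the punctured quadric cone in $\C^4$ by a dilation. It is diffeomorphic to $S^1\times S^2\times S^3$. For $k\geq1$, the manifold $N_k(q)$ is the central fibre above, since $\sigma^2=-2k$ and $L_0$ has the same degree as $K^{-1/2}$ on $\sigma$ and on the ruling.

\begin{theorem}
If uncountably many fibres of a family are of the form $N_0(q_t)$, then every fibre is of the form $N_k(q)$. Each $N_k(q)$ occurs as such a limit. Moreover:
\begin{enumerate}
\item $N_0(q)$ is Vaisman;
\item $N_1(q)$ is bimeromorphic to a singular LCK space, but to no LCK manifold;
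\item for $k\geq2$, $N_k(q)$ is bimeromorphic to no LCK space.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{limit}, every fibre is a regular Seifert manifold $M(Z,L,q)$, where $(Z,L)$ is a deformation of $(\PP^1\times\PP^1,K^{-1/2})$. By the classification of surfaces \cite{BHPV}, $Z$ is some $\F_{2k}$. Line bundles on $Z$ are determined by their Chern class, so $L=K^{-1/2}$. In view of Theorem~\ref{main}, only (2) remains to be proved.

For $k=1$ and $t=0$, the functions
\[
u_0=x_0y_0,\qquad u_1=x_0y_1=x_1y_0,\qquad u_2=x_1y_1,\qquad z
\]
are sections of $F_q$ without common zeros. They map $N_1(q)$ bimeromorphically onto the hypersurface
\[
V=\{u_0u_2=u_1^2\}\subset(\C^4\setminus0)/\langle q\rangle.
\]
As a subspace of a Hopf manifold, $V$ is an LCK space. It is normal, and its singular locus is the elliptic curve $E=\{u_0=u_1=u_2=0\}\simeq\C^*/\langle q\rangle$.

Suppose that a compact LCK manifold $N$ is bimeromorphic to $N_1(q)$. Then $b_1(N)=1$, so $N$ is not K\"ahler. Hence $\tilde N$ carries a K\"ahler form $\Omega$ with $\gamma^*\Omega=\chi\Omega$ and $\chi\neq1$. Pull the four sections back to a common modification of $N_1(q)$ and $N$, and then push them down to $N$. They are still holomorphic and have no common zeros. So they define a modification $\varphi\colon N\to V$.

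Since $V$ is normal and $N$ is smooth, Zariski's main theorem shows that every fibre of $\varphi$ over $E$ has positive dimension. Thus $\varphi^{-1}(E)$ contains a surface that dominates $E$. Let $D$ be a resolution of this surface. The induced cyclic cover of $D$ maps properly to $\C^*$.

We now use the volume argument of \cite{OVV1}. The integral of $\Omega$ over the fibres of this map is positive, and it is constant on $\C^*$ because $\Omega$ is closed. But $\gamma$ multiplies it by $\chi\neq1$. This contradiction proves (2).
\end{proof}

\end{document}
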